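\documentclass[11pt,reqno]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\pair}[1]{\langle #1\rangle}
\newcommand{\half}{\tfrac12}

\begin{document}

\title{Algebraicity for the Hodge numbers of moduli of bundles on a curve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the Donaldson--Thomas series of semistable bundles of a fixed slope on a smooth projective curve is algebraic, to all orders in the expansion about its classical limit. It follows that every moment of the Hodge numbers of the smooth moduli spaces has an algebraic generating function along each unimodular line of ranks and degrees. In degree one we obtain a product formula, valid in every rank and genus, for the total Betti number and for the dimensions of the Hochschild homology groups.
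\end{abstract}

\maketitle

Let $C$ be a smooth complex projective curve of genus $g\geq 2$. For coprime $r$ and $d$, let $N_{r,d}$ be the moduli space of stable bundles on $C$ of rank $r$ with a fixed determinant of degree $d$. Its Betti numbers are determined by the recursion of Harder--Narasimhan and Atiyah--Bott \cite{HN,AB}, which was solved in \cite{Z,LR} and refined to Hodge numbers in \cite{EK} (see \cite{LS} for other groups). The solution is an alternating sum of $2^{r-1}$ rational functions. Each of them has a pole of order $2r-2$ at the point where the sum should give the total Betti number, so the dependence of even this number on the rank is hidden.

For quivers there is a structural answer to the corresponding question. The numerical Donaldson--Thomas series of a ray is algebraic, by work of Kontsevich and Soibelman (see \cite{KS2} and the account in \cite{Ma}), and Reineke found explicit equations in basic cases \cite{R}. We prove algebraicity for curves. The statement holds for all derivatives at the classical limit as well as for the limit itself.

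To see what this says in the simplest case, take $d=1$. Then for every polynomial $\psi(p,q)$ the series
\[
\sum_{r\geq1}\xi^r\sum_{p,q}\psi(p,q)\,h^{p,q}(N_{r,1})
\]
is algebraic. For $\psi=1$ we find its equation, and Lagrange inversion gives
\begin{equation}\label{eqn:intro}
\dim H^*(N_{r,1};\bQ)=4^{(r-1)(g-1)}\,n_{g,r},\qquad
n_{g,r}:=\frac{g}{r\,((g-1)r+1)}\binom{(2g-1)r}{r-1}.
\end{equation}
In genus two the numbers $n_{2,r}=1,2,6,22,91,\ldots$ are Tutte's counts of rooted non-separable planar maps with $r+1$ edges \cite{Tu}.

The argument has three parts:
\begin{enumerate}
\item On the stack of all bundles, whose Hodge series is a product, we check that the total generating series intertwines two expansions of certain elements of a quantum torus (Proposition \ref{prop:intertwine}).
\item We cut the Harder--Narasimhan stratification at a given slope. This turns those elements into Laurent polynomials in one variable (Proposition \ref{prop:cut}), whose classical limits parameterize a rational curve on an affine conic bundle.
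\item We use a symplectic form on the conic bundle to show that the curve is rigid. This forces its coefficients, and all their quantum corrections, to be algebraic (Theorem \ref{thm:main}).
\end{enumerate}

Part (1) is a numerical form of Riemann--Roch and Serre duality for bundles with a section. It is close to the wall-crossing for stable pairs of Thaddeus \cite{Th} and Mozgovoy--Reineke \cite{MR1}. The existence of the classical limit is an instance of the absence of poles in \cite{J,KS1}, and we include a short proof. The idea that wall-crossing factors are governed by rational curves on log Calabi--Yau surfaces is due to Gross, Pandharipande and Siebert \cite{GPS}. Our Laurent polynomials are analogous to the theta functions of \cite{GHK}, and the elements in (1) have the shape of the monopole operators of \cite{BFN}.

The new points are the Laurent property in (2) and the rigidity argument in (3). For an acyclic quiver, the product of all wall-crossing factors is a finite composition of birational maps, one for each vertex. A curve has no such finite set of generators, and the conic bundle takes its place.

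\subsection*{What is proved here?}

Theorem \ref{thm:main} gives algebraicity for every slope, and for the moduli spaces along every unimodular line in the lattice of ranks and degrees. Theorem \ref{thm:degree_one} solves the equations at slope zero and refines \eqref{eqn:intro} to the sums $\sum_{p-q=k}h^{p,q}$. Corollary \ref{cor:all_degrees} shows that the constant $n_{g,r}$ also appears in every other coprime degree, and Example \ref{ex:degree_two} gives the full answer in degree two.

\subsection*{A note on scope}

The problem solved here is the analogue for curves of the algebraicity theorem for quivers. We do not know of a place where it was stated as a formal conjecture. Our results are numerical. In particular they do not prove the conjectured semiorthogonal decomposition of $D^b(N_{r,d})$ into products of symmetric powers and Jacobians (see \cite{LM}), although in degree one they determine the Hochschild homology that it would have to reproduce.

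\section{Background}

\subsection{The Harder--Narasimhan recursion}

For a smooth projective variety $N$ put
\[
H(N;s,a)=\sum_{p,q}h^{p,q}(N)\,s^{p+q}a^{p-q}.
\]
We write $j=2+a+a^{-1}$ and $\{l\}=s^{-l}-s^l$. For classes $\gamma=(r,d)$ and $\gamma'=(r',d')$ let
\[
\pair{\gamma,\gamma'}=r'd-rd'.
\]

It will help to let the numerator of the zeta function of $C$ be generic. Let $R=\bQ[c_0,\dots,c_g]$, let $K$ be its fraction field, and put $P(u)=\sum_k c_ku^k$. Define
\[
b_r=\frac{\prod_{l=1}^{r}P(s^{2l-1}-2+s^{1-2l})}{\{r\}\prod_{l=1}^{r-1}\{l\}^2}\qquad(r\geq1).
\]
Define $m_\gamma\in R((s))$, for integral classes $\gamma=(r,d)$ of positive rank, by
\begin{equation}\label{eqn:HN}
b_r=\sum s^{2\sum_{i<l}\pair{\gamma_i,\gamma_l}}\,m_{\gamma_1}\cdots m_{\gamma_k}.
\end{equation}
The sum is over all decompositions $\gamma=\gamma_1+\dots+\gamma_k$ into integral classes of positive rank and strictly decreasing slope. By induction on $r$, the $s$-adic order of $m_{(r,d)}$ is bounded below independently of $d$, and $m_{(r,d)}=m_{(r,-d)}$.

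We call $P(u)=(u+j)^g$ the \emph{geometric specialization}. Under it, $s^{(g-1)r^2}b_r$ is the Hodge series of the stack of all bundles of rank $r$ and degree $d$, and \eqref{eqn:HN} is the recursion of Earl and Kirwan \cite{EK}, with their variables equal to $sa$ and $s/a$. Their result says that $s^{(g-1)r^2}m_{(r,d)}$ is the Hodge series of the semistable locus, and that for coprime $r$ and $d$
\begin{equation}\label{eqn:EK}
(1-s^2)\,s^{(g-1)r^2}\,m_{(r,d)}=(1+sa)^g(1+s/a)^g\,H(N_{r,d};s,a).
\end{equation}

We also use Zagier's inversion formula \cite[Theorem 2]{Z}, which holds for an arbitrary sequence $b_r$:
\begin{equation}\label{eqn:Zagier}
m_{(r,d)}=\sum_{r_1+\dots+r_k=r}\frac{(-1)^{k-1}s^{2M}\,b_{r_1}\cdots b_{r_k}}{\prod_{i=1}^{k-1}(1-s^{2(r_i+r_{i+1})})}.
\end{equation}
Here $M$ is an integer depending on $r_1,\dots,r_k$ and $d$, whose value we will not need. In particular $m_\gamma\in R\otimes\bQ(s)$. These two formulas are the only results about bundles that we use.

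\subsection{The quantum torus}

Let $\Lambda=(\half\bZ)^2$. We work with symbols $e_\gamma$, $\gamma\in\Lambda$, which multiply by the rule
\[
e_\gamma e_{\gamma'}=s^{2\pair{\gamma,\gamma'}}e_{\gamma+\gamma'}.
\]
Fix a slope $\tau=d_0/r_0$, where $\eps=(r_0,d_0)$ is a primitive integral class and $r_0>0$. The \emph{height} of $\gamma\in\Lambda$ is the integer $2\pair{\gamma,\eps}$. A class of positive rank has positive height exactly when its slope exceeds $\tau$.

Let $\cT^+$ be the ring of formal sums of the $e_\gamma$, with coefficients in $K(s^{1/2})$, in which the heights are bounded below, and the ranks are bounded below in each height. Define $\cT^-$ in the same way, but with heights bounded above.

For $\sigma\in\bQ$ let $A_\sigma=1+\sum m_\gamma e_\gamma$, summed over the integral classes of positive rank and slope $\sigma$. Let $A_>$, $A_<$ and $A_\leq$ be the products of the $A_\sigma$ over $\sigma>\tau$, $\sigma<\tau$ and $\sigma\leq\tau$, taken in decreasing order of slope. Each of their coefficients is a finite sum. The first is a unit of $\cT^+$ and the others are units of $\cT^-$. The recursion \eqref{eqn:HN} says that
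\begin{equation}\label{eqn:factor}
B:=1+\sum_{r\geq1}\sum_{d\in\bZ}b_r\,e_{(r,d)}=A_>A_\leq,
\end{equation}
where the coefficients on the right are $s$-adically convergent sums.

\section{Identities on the stack of all bundles}

\subsection{Intertwining}

Consider the rational function
\[
\zeta(y)=\frac{P(y-2+y^{-1})}{y+y^{-1}-s-s^{-1}}=\zeta(y^{-1}).
\]
Let $\sum_k\zeta_k^+y^k$ and $\sum_k\zeta_k^-y^k$ be its expansions at $y=0$ and $y=\infty$. Then $\zeta^+_k=\zeta^-_{-k}\in R[s^{\pm1}]$. This vanishes for $k<1-g$, and its $s$-adic order is at least $-k-g$. For $n\in\bZ$ define elements of $\cT^\pm$ by
\[
z^\pm=e_{(0,1/2)}+e_{(0,-1/2)},\qquad
w_n^\pm=e_{(-1/2,-n/2)}+\sum_k\zeta_k^\pm\,e_{(1/2,\,k+n/2)}.
\]

\begin{prop}\label{prop:intertwine}
If $f$ is $z$ or $w_n$, then $f^+B=Bf^-$.
\end{prop}

\begin{proof}
For $r\geq1$ and $D\in\half+\bZ$, the coefficient of $e_{(r,D)}$ in both $z^+B$ and $Bz^-$ is $(s^r+s^{-r})b_r$. The terms of rank zero also agree.

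Now take $f=w_n$. The terms of rank $-\half$ agree. For $r\geq1$ and $D\in\frac n2+\bZ$, put $\kappa=D-(2r+1)n/2$. The coefficients of $e_{(r+1/2,D)}$ on the two sides are
\[
b_r\,\zeta(s^{2r+1})\,s^{-\kappa}+b_{r+1}s^{\kappa}
\qquad\text{and}\qquad
b_r\,\zeta(s^{-2r-1})\,s^{\kappa}+b_{r+1}s^{-\kappa}.
\]
They are equal because $b_{r+1}=b_r\,\zeta(s^{2r+1})$, which follows from $\{r\}\{r+1\}=s^{2r+1}+s^{-2r-1}-s-s^{-1}$.

Finally, the coefficients of $e_{(1/2,k+n/2)}$ are $\zeta_k^++b_1s^k$ and $\zeta_k^-+b_1s^{-k}$. The two expansions of $(y+y^{-1}-s-s^{-1})^{-1}$ differ by $\sum_{k\in\bZ}y^k\{k\}/\{1\}$, on which $y+y^{-1}$ acts as $s+s^{-1}$. Hence
\[
\zeta_k^+-\zeta_k^-=P(s-2+s^{-1})\,\{k\}/\{1\}=b_1\{k\},
\]
as required.
\end{proof}

\subsection{Cutting at a slope}

Define automorphisms of $\cT^+$ and $\cT^-$ by
\[
\varphi^+(f)=A_>^{-1}fA_>,\qquad \varphi^-(f)=A_\leq fA_\leq^{-1}.
\]

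\begin{prop}\label{prop:cut}
If $f$ is $z$ or $w_n$, then $\varphi^+(f^+)=\varphi^-(f^-)$. In particular only finitely many heights occur in this element.
\end{prop}

\begin{proof}
Formally this follows from \eqref{eqn:factor} and Proposition \ref{prop:intertwine}. Since $B$ lies in neither ring, we must justify the regrouping. Expand the products
\[
\Pi^+=A_>^{-1}\,f^+\,A_>\,A_\leq\,A_\leq^{-1},\qquad
\Pi^-=A_>^{-1}\,A_>\,A_\leq\,f^-\,A_\leq^{-1}
\]
into words. One letter of each word is a monomial of $f^\pm$, and the others have the form $m_\gamma e_\gamma$. We claim that the words of a fixed total class form an $s$-adically summable family. Granting this, we may regroup freely and obtain
\[
\varphi^+(f^+)=\Pi^+=A_>^{-1}(f^+B)A_\leq^{-1}=A_>^{-1}(Bf^-)A_\leq^{-1}=\Pi^-=\varphi^-(f^-).
\]

Consider a word of $\Pi^+$ with classes $\gamma_i=(r_i,d_i)$, $1\leq i\leq m$, and fixed total class $(r,d)$. The length $m$ and the ranks $r_i$ are bounded, so the orders of the coefficients $m_{\gamma_i}$ are bounded below. Put $H_i=\sum_{l\leq i}(d_l-\tau r_l)$, and let $H$ be the value reached after the first three factors. Up to a bounded error, the sequence $H_i$ rises from $0$ to $H$ and then falls to the fixed value $H_m$. So $-O(1)\leq H_i\leq H+O(1)$, and only finitely many words have $H$ below a given bound.

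Multiplying the letters produces $s$ to the power
\[
2\sum_{i<l}\pair{\gamma_i,\gamma_l}=\sum_i2r_i(H_{i-1}+H_i)-2rH_m .
\]
Each letter of rank at least one contributes at least $-O(1)$. If $H$ is large, the last two factors contain a letter, and the first of these contributes at least $2H-O(1)$.

It remains to consider the letter of $f^+$, say the $i$th. If its rank is $0$, it contributes nothing. If its rank is $\half$ and its coefficient is $\zeta_k^+$, it contributes $2H_{i-1}+k+O(1)$, which compensates for the order of $\zeta_k^+$. If its rank is $-\half$, it contributes $-2H_{i-1}+O(1)$. This is bounded if $i=1$, and otherwise it is compensated by the preceding letter.

Thus the word has order at least $2H-O(1)$, which proves the claim for $\Pi^+$. For $\Pi^-$, reverse the words and change the signs of the heights.
\end{proof}

\subsection{Absence of poles}

Let $\cO\subset R\otimes\bQ(s^{1/2})$ be the subring of elements regular at $s^{1/2}=1$. Symbols of the same slope commute, so we may write $\log A_\sigma=\sum\ell_\gamma e_\gamma$. For $\delta\in\Lambda$ we have
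\begin{equation}\label{eqn:wall}
A_\sigma\,e_\delta\,A_\sigma^{-1}=e_\delta\exp\Big(\sum_{\gamma\text{ of slope }\sigma}(s^{4\pair{\gamma,\delta}}-1)\,\ell_\gamma e_\gamma\Big).
\end{equation}

\begin{lem}\label{lem:no_poles}
We have $(s-1)\ell_\gamma\in\cO$ for all $\gamma$. Consequently $\varphi^+$ and $\varphi^-$ preserve the sums with coefficients in $\cO$.
\end{lem}

\begin{proof}
Commutators of symbols are divisible by $s-1$ in $\cO$. So if $(s-1)\ell_\gamma\in\cO$, the operator $[\ell_\gamma e_\gamma,-]$ preserves regularity. This shows that the first assertion implies the second.

We prove the first by induction on the rank $\rho$ of $\gamma$, for all slopes at once. Take $\tau$ to be the slope of $\gamma$. Choose $n\ll0$, so that $\delta=(-\half,-\frac n2)$ has positive height, greater than that of every other term of $w_n^-$. The component of $\varphi^-(w_n^-)$ of top height is then $A_\tau e_\delta A_\tau^{-1}$.

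Let $\gamma'$ have slope $\tau$ and rank between $1$ and $\rho$. By Proposition \ref{prop:cut}, we can compute the coefficient of $e_{\delta+\gamma'}$ in this component from $\varphi^+(w_n^+)$. The term $e_\delta$ of $w_n^+$ does not contribute, because $\varphi^+(e_\delta)-e_\delta$ has greater height. The other terms have rank $\half$, so their contributions involve only classes of rank less than $\rho$. By induction the coefficient lies in $\cO$. Taking the logarithm in \eqref{eqn:wall} gives $(s^{4\pair{\gamma,\delta}}-1)\ell_\gamma\in\cO$, and $\pair{\gamma,\delta}\neq0$.
\end{proof}

\section{The algebraicity theorem}

\subsection{Expansion about the classical limit}

Choose $\nu\in\Lambda$ of height one. Then $\nu$ and $\eps/2$ form a basis of $\Lambda$, and we identify $e_{i\nu+k\eps/2}$ with the monomial $v^i\eta^k$. Put $L=K((\eta))$ and $s=\exp(\hbar)$. Elements of $\cT^\pm$ with coefficients in $\cO$ expand to elements of $L((v^{\pm1}))[[\hbar]]$. The multiplication becomes the Moyal product, defined by the operator
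\[
\exp\big(\tfrac\hbar2(D_v\otimes D_\eta-D_\eta\otimes D_v)\big),\qquad D_v=v\partial_v,\quad D_\eta=\eta\partial_\eta .
\]
By Lemma \ref{lem:no_poles} we can write
\[
\varphi^\pm(e_{(1/2,0)})=\sum_{m\geq0}X_m^\pm\hbar^m,\qquad
\varphi^\pm(e_{(0,1/2)})=\sum_{m\geq0}t_m^\pm\hbar^m .
\]
The automorphism $\varphi^+$ changes a symbol only by terms of greater height. The automorphism $\varphi^-$ multiplies it by a unit of height zero and adds terms of smaller height. Hence the lowest coefficients in $v$ of $X_0^+$ and $t_0^+$ are powers of $\eta$, and for $m\geq1$
\begin{equation}\label{eqn:orders}
X_m^+/X_0^+,\ t_m^+/t_0^+\in vL[[v]],\qquad X_m^-/X_0^-,\ t_m^-/t_0^-\in L[[v^{-1}]].
\end{equation}

From now on $z,w_n\in L[v,v^{-1}]$ denote the reductions modulo $\hbar$ of the elements in Proposition \ref{prop:cut}. For $(X,t)$ equal to either $(X_0^+,t_0^+)$ or $(X_0^-,t_0^-)$, they satisfy
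\begin{equation}\label{eqn:param}
z=t+t^{-1},\qquad w_n=X^{-1}t^{-n}+\frac{P(u)}{u}\,Xt^n,\qquad\text{where }u=(t-t^{-1})^2 .
\end{equation}

\subsection{A rigid curve on a conic bundle}

Regard \eqref{eqn:param} as a map $\pi:(X,t)\mapsto(z,w_0,w_1)$, defined where $Xt(t^2-1)\neq0$. We have
\begin{equation}\label{eqn:norm}
w_1-tw_0=X^{-1}(t^{-1}-t),\qquad w_1-t^{-1}w_0=\frac{P(u)}u\,X(t-t^{-1}).
\end{equation}
Multiplying these shows that $\pi$ takes values in the surface
\[
S=\{\,w_0^2+w_1^2-zw_0w_1+P(z^2-4)=0\,\}\subset\bA^3_K .
\]

The surface $S$ is smooth. Indeed, at a singular point the quadratic form in $w_0,w_1$ has zero gradient, so it vanishes and $P(z^2-4)=0$. As $P(0)\neq0$, the form is nondegenerate there, so $w_0=w_1=0$. Then $z$ is a multiple root of $P(z^2-4)$, which is impossible since $P$ is generic.

The residue form $\omega=dw_0\wedge dz/(2w_1-zw_0)$ is therefore regular on $S$. A direct computation from \eqref{eqn:param} gives
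\[
\pi^*\omega=d\log X\wedge d\log t .
\]

The triple $\Gamma=(z,w_0,w_1)$ is a point of $S$ with values in $L[v,v^{-1}]$. Let $d\pi^\pm$ denote the differential of $\pi$ at $(X_0^\pm,t_0^\pm)$, written in the basis $X\partial_X,\ t\partial_t$.

\begin{lem}\label{lem:rigid}
Suppose that $Y\in L[v,v^{-1}]^3$ satisfies
\[
Y=d\pi^+(\alpha^+,\beta^+)=d\pi^-(\alpha^-,\beta^-),\qquad \alpha^+,\beta^+\in vL[[v]],\quad\alpha^-,\beta^-\in L[[v^{-1}]].
\]
Then $Y=0$ and $\alpha^\pm=\beta^\pm=0$.
\end{lem}

\begin{proof}
Let $D$ be $D_v$ or $D_\eta$. Both $Y$ and $D\Gamma$ are tangent vectors to $S$ at $\Gamma$ with entries in $L[v,v^{-1}]$. Since $\omega$ is regular, $\omega(Y,D\Gamma)$ is a Laurent polynomial in $v$. For either sign it equals
\[
\alpha^\pm\,D\log t_0^\pm-\beta^\pm\,D\log X_0^\pm .
\]
So it lies in both $vL[[v]]$ and $L[[v^{-1}]]$, and it must vanish.

The two choices of $D$ give two linear equations for $(\alpha^+,\beta^+)$. At $v=0$ their determinant is $\pm1$, because $(\half,0)$ and $(0,\half)$ also form a basis of $\Lambda$. Hence $\alpha^+=\beta^+=0$ and $Y=0$. Finally, $d\pi^-$ is injective because $\pi^*\omega$ is nondegenerate.
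\end{proof}

\begin{prop}\label{prop:algebraic}
There is a finite extension $L_0\subset L$ of $K(\eta)$ such that $\varphi^\pm(e_\gamma)\in L_0((v^{\pm1}))[[\hbar]]$ for every $\gamma\in\Lambda$.
\end{prop}

\begin{proof}
Let $\partial$ be any derivation of the field $L$ over $K(\eta)$, with no continuity assumed. It extends coefficientwise to $L((v^{\pm1}))$. By the chain rule, Lemma \ref{lem:rigid} applies to
\[
Y=\partial\Gamma,\qquad\alpha^\pm=\partial\log X_0^\pm,\qquad\beta^\pm=\partial\log t_0^\pm .
\]
Here $\alpha^+$ and $\beta^+$ lie in $vL[[v]]$ because $\partial\eta=0$. So every such derivation kills the finitely many coefficients of $\Gamma$. In characteristic zero, this means that they are algebraic over $K(\eta)$. Let $L_0$ be the field that they generate.

Both $t_0^+$ and $1/t_0^-$ are power series in $1/z$ with integer coefficients. Together with \eqref{eqn:norm}, this shows that $t_0^\pm$ and $X_0^\pm$ have coefficients in $L_0$. The derivation $D_\eta$ preserves $K(\eta)$, and hence also its algebraic extension $L_0$. So $L_0((v^{\pm1}))[[\hbar]]$ is closed under Moyal products and under inverses of units.

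Now let $m\geq1$, and suppose that $X_i^\pm$ and $t_i^\pm$ have coefficients in $L_0$ for all $i<m$. Let $\Gamma_m\in L[v,v^{-1}]^3$ be the coefficient of $\hbar^m$ in $\varphi^\pm(z^\pm,w_0^\pm,w_1^\pm)$. Each entry of the latter triple is a $v^{\pm1}$-adically convergent sum of Moyal monomials in $\varphi^\pm(e_{(1/2,0)})$ and $\varphi^\pm(e_{(0,1/2)})$, with coefficients in $R[[\hbar]]$. At order $\hbar^m$, the terms $X_m^\pm$ and $t_m^\pm$ enter only through the commutative linearization. Thus
\[
\Gamma_m-d\pi^\pm\big(X_m^\pm/X_0^\pm,\ t_m^\pm/t_0^\pm\big)\in L_0((v^{\pm1}))^3 .
\]
Choose an $L_0$-linear map $\lambda:L\to L$ with kernel $L_0$, and apply it coefficientwise. The matrices $d\pi^\pm$ have coefficients in $L_0$, so
\[
\lambda\Gamma_m=d\pi^\pm\big(\lambda(X_m^\pm)/X_0^\pm,\ \lambda(t_m^\pm)/t_0^\pm\big).
\]
By \eqref{eqn:orders} and Lemma \ref{lem:rigid}, we get $\lambda(X_m^\pm)=\lambda(t_m^\pm)=0$. This completes the induction. The proposition follows because every $e_\gamma$ is, up to a power of $s^{1/2}$, a monomial in $e_{(1/2,0)}^{\pm1}$ and $e_{(0,1/2)}^{\pm1}$.
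\end{proof}

\subsection{The main theorem}

The surface $S$ becomes singular under the geometric specialization. We therefore specialize the conclusion of Proposition \ref{prop:algebraic}, using the following observation.

\begin{lem}\label{lem:specialize}
Let $k$ be a field, and suppose that a set of series in $k[c_0,\dots,c_g][[\eta]]$ spans a space of dimension at most $N$ over $k(c_0,\dots,c_g,\eta)$. Then their specializations at any point of $k^{g+1}$ span a space of dimension at most $N$ over $k(\eta)$. The same holds for Laurent polynomial coefficients, at points with nonzero coordinates.
\end{lem}

\begin{proof}
Any $N+1$ of the series satisfy a nontrivial linear relation with polynomial coefficients. To specialize $c_0$ to $\bar c_0$, first divide this relation by the largest power of $c_0-\bar c_0$ that divides all its coefficients. It then stays nontrivial. Repeat with the other variables.
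\end{proof}

In the geometric specialization, write $A_\tau(\xi)=1+\sum_{k\geq1}m_{k\eps}\,\xi^k$. The \emph{Donaldson--Thomas series} of the slope $\tau$ is
\[
F_\tau(\xi;s)=A_\tau(s^{-2}\xi)/A_\tau(\xi).
\]
By \cite{MR2}, it encodes the intersection Hodge numbers of all the moduli spaces of semistable bundles of slope $\tau$.

\begin{thm}[Algebraicity]\label{thm:main}
Let $r_0>0$ and $d_0$ be coprime, and let $\tau=d_0/r_0$.
\begin{enumerate}
\item The series $F_\tau(\xi;s)$ is regular at $s=1$, and all of its Taylor coefficients there lie in one finite extension of $\bQ(a,\xi)$.
\item Let $r_1>0$ and $d_1$ be integers with $r_0d_1-r_1d_0=\pm1$. Then the series
\[
\sum_{k\geq0}\xi^k\sum_{p,q}\psi(p,q)\;h^{p,q}(N_{r_1+kr_0,\;d_1+kd_0}),\qquad\psi\in\bQ[p,q],
\]
all lie in one finite extension of $\bQ(\xi)$.
\end{enumerate}
\end{thm}

\begin{proof}
Put $\xi=\eta^2$. Apply Lemma \ref{lem:specialize}, with $k=\bQ(a)$, to the geometric specialization of the ring $L_0\cap R[[\eta]]$. Its image spans a finite-dimensional $\bQ(a,\eta)$-subalgebra $L_1$ of $\bQ(a)((\eta))$. Thus $L_1$ is a finite field extension of $\bQ(a,\eta)$, and so it is stable under $D_\eta$ and $a\partial_a$.

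By \eqref{eqn:wall}, the component of $\varphi^-(e_\nu)$ of top height specializes to $e_\nu F_\tau(e_\eps;s)$. So (1) follows from Lemma \ref{lem:no_poles} and Proposition \ref{prop:algebraic}.

For (2), dualizing bundles reduces us to the case $r_0d_1-r_1d_0=1$. Integral classes have even height, so
\[
\varphi^+(e_\eps)=e_\eps+(s^{-2}-s^2)\sum_{\pair{\gamma,\eps}=1}m_\gamma\,e_{\gamma+\eps}+(\text{terms of height}\geq4).
\]
With finitely many exceptions, the classes in this sum are $\gamma_k=(r_1,d_1)+k\eps$ for $k\geq0$. Hence $\sum_k(1-s^2)m_{\gamma_k}\xi^k$ specializes to an element of $L_1[[\hbar]]$.

Now use \eqref{eqn:EK}. The factor $(1+sa)^g(1+s/a)^g$ is a unit of $\bQ(a)[[\hbar]]$. In each order of $\hbar$, the factor $s^{(g-1)(r_1+kr_0)^2}$ acts by a polynomial in $D_\eta$. Therefore
\[
\sum_kH(N_{\gamma_k};s,a)\,\xi^k\in L_1[[\hbar]].
\]
Taking the coefficient of $\hbar^m$ and applying $(a\partial_a)^n$ inserts the weight $(p+q)^m(p-q)^n/m!$. The resulting series lie in the ring $L_1\cap\bQ[a^{\pm1}][[\eta]]$. Applying Lemma \ref{lem:specialize} to this ring at $a=1$ proves (2).
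\end{proof}

\begin{rem}
The coefficients of an algebraic series satisfy a linear recurrence with polynomial coefficients. So each moment of the Hodge numbers satisfies such a recurrence along a unimodular line.
\end{rem}

\section{The formula in degree one}

\subsection{Solving the equations at slope zero}

For primitive $\gamma$, let $\Omega_\gamma\in R$ be the value of $(1-s^2)m_\gamma$ at $s=1$. It exists by Lemma \ref{lem:no_poles}, since $m_\gamma=\ell_\gamma$. By \eqref{eqn:EK}, its geometric specialization is $j^gH(N_\gamma;1,a)$. Put
\[
V=\sum_{r\geq1}r\,\Omega_{(r,1)}\,\xi^r=c_0\xi+\cdots .
\]
We write $\operatorname{CT}$ for the constant term in an auxiliary variable $W$.

\begin{prop}\label{prop:slope_zero}
We have
\[
V=c_0\,\xi\,\exp\Big(\operatorname{CT}\,\log\big(P(V(W+2+W^{-1}))/c_0\big)\Big).
\]
\end{prop}

\begin{proof}
Take $\eps=(1,0)$ and $\nu=(0,\half)$, and put $\xi=\eta^2$ as before. Only odd powers of $v$ occur in $z$. Computing with $\varphi^+$ gives $z=v^{-1}+(1+V)v+O(v^3)$. By \eqref{eqn:wall}, conjugation by $A_0$ reduces modulo $\hbar$ to a substitution $v\mapsto Fv$ with $F\in R[[\xi]]$. Computing with $\varphi^-$ then shows that the top term of $z$ is $Fv$. Thus
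\begin{equation}\label{eqn:z}
z=v^{-1}+Fv,\qquad F=1+V .
\end{equation}

The anti-automorphism $e_{(r,d)}\mapsto e_{(r,-d)}$ exchanges $A_>$ with $A_<$, and $w_n^+$ with $w_{-n}^-$. Since $A_\leq=A_0A_<$, it follows that
\[
w_{-n}(v)=w_n(1/(Fv)).
\]
Moreover $\eta w_n$ lies in $R[[\xi]][v,v^{-1}]$, has the parity of $n$ in $v$, and is congruent to $v^{-n}$ modulo $\xi$.

Put $u=z^2-4$ and $\alpha=v^{-1}-Fv$. The Laurent polynomials invariant under $v\mapsto1/(Fv)$ are the polynomials in $z$, and the anti-invariant ones are their products with $\alpha$. Hence
\[
\eta w_0=U_0(u),\qquad\eta(w_1-w_{-1})=\alpha\,U_1(u)
\]
for polynomials $U_0,U_1\in R[[\xi]][u]$ congruent to $1$ modulo $\xi$. We have $w_1+w_{-1}=zw_0$ by \eqref{eqn:param}, and $\alpha^2=u-4V$. So the equation of $S$ becomes
\begin{equation}\label{eqn:Pell}
u\,U_0^2-(u-4V)\,U_1^2=4\xi P(u).
\end{equation}

In $L((v))$, put $\beta=1/t_0^+-t_0^+$, so that $\beta^2=u$. Then put
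\[
W=\frac{\beta-\alpha}{\beta+\alpha}=\frac{4V}{(\alpha+\beta)^2}=Vv^2+\cdots,
\qquad\text{so that}\qquad u=V(W+2+W^{-1}).
\]
Consider
\[
G=\frac{\alpha U_1+\beta U_0}{\alpha+\beta}=\frac{(1-W)U_1(u)+(1+W)U_0(u)}2 .
\]
The second expression shows that $G$ is a Laurent polynomial in $W$ over $R[[\xi]]$, congruent to $1$ modulo $\xi$. On the other hand, \eqref{eqn:norm} gives
\[
\alpha U_1+\beta U_0=2\eta(w_1-t_0^+w_0)=2\eta\beta/X_0^+,
\]
so $G=1+O(v)$. Therefore $G$ is a polynomial in $W$ with constant term $1$.

By \eqref{eqn:Pell},
\[
G(W)\,G(W^{-1})=\frac{(1+W)^2U_0^2-(1-W)^2U_1^2}{4W}=\frac{\xi}{V}\,P(V(W+2+W^{-1})).
\]
Take $\xi$-adic logarithms. The series $\log G(W)$ contains only positive powers of $W$, so the logarithm of the left side has constant term zero. This is the stated identity.
\end{proof}

\begin{thm}\label{thm:degree_one}
For all $r\geq1$ and $g\geq2$,
\[
H(N_{r,1};1,a)=n_{g,r}\,(2+a+a^{-1})^{(r-1)(g-1)} .
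\]
Equivalently, with $m=(r-1)(g-1)$,
\[
\dim HH_k(N_{r,1})=\sum_{p-q=k}h^{p,q}(N_{r,1})=n_{g,r}\binom{2m}{m+k}.
\]
\end{thm}

\begin{proof}
Specialize to $P=(u+j)^g$, and define a series $\theta$ without constant term by $V=j\theta(1+\theta)$. Then
\[
j+V(W+2+W^{-1})=j\,(1+\theta+\theta W)(1+\theta+\theta W^{-1}).
\]
So Proposition \ref{prop:slope_zero} says that $V=\xi j^g(1+\theta)^{2g}$, or
\[
\theta=j^{g-1}\xi\,(1+\theta)^{2g-1}.
\]
By Lagrange inversion, the coefficient of $\xi^r$ in $\theta+\theta^2$ is $j^{(g-1)r}$ times
\[
\frac1r\binom{(2g-1)r}{r-1}+\frac2r\binom{(2g-1)r}{r-2}=r\,n_{g,r}.
\]
The coefficient of $\xi^r$ in $V$ is $r\,j^gH(N_{r,1};1,a)$, and the formula follows.
\end{proof}

Setting $a=1$ gives \eqref{eqn:intro}. In ranks two and three the total Betti numbers are $g\,4^{g-1}$ and $g(2g-1)\,16^{g-1}$, which are $8$ and $96$ in genus two.

\subsection{Other degrees}

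\begin{cor}\label{cor:all_degrees}
For every $d$ coprime to $r$,
\[
H(N_{r,d};1,a)\in j^{(r-1)(g-1)}\big(n_{g,r}+j\,\bQ[j]\big).
\]
In particular it vanishes at $a=-1$ to order exactly $2(r-1)(g-1)$, with a leading coefficient independent of $d$.
\end{cor}

\begin{proof}
By \eqref{eqn:Zagier}, $m_{(r,d)}$ is homogeneous of degree $r$ in the $c_k$. Give $c_k$ weight $k$, and consider a monomial of weight $w$. The denominator of each summand of \eqref{eqn:Zagier} vanishes to order $2r-1$ at $s=1$, while $s^{2l-1}-2+s^{1-2l}$ vanishes to order two. So after multiplication by $1-s^2$, the coefficient of our monomial in each summand has order at least $2w-2(r-1)$.

It follows that $\Omega_{(r,d)}$ contains only weights $w\leq r-1$. Its part of weight $r-1$ does not depend on the exponents $M$, and hence does not depend on $d$. A monomial of weight $w$ specializes to a constant multiple of $j^{gr-w}$. Now divide by $j^g$ and compare with Theorem \ref{thm:degree_one}.
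\end{proof}

\begin{ex}\label{ex:degree_two}
The higher terms do depend on $d$. Modulo $\hbar$, and to first order in $\Omega_\gamma$, the automorphism $\varphi^+$ adds $-2\pair{\delta,\gamma}\Omega_\gamma e_{\delta+\gamma}$ to $e_\delta$, with larger slopes acting first. Let $r$ be odd. By \eqref{eqn:z} the coefficient of $\xi^rv^3$ in $z$ vanishes, which says that
\[
r\,\Omega_{(r,2)}-r\,\Omega_{(r,1)}+\sum_{0<i<r/2}i(3i-r)\,\Omega_{(i,1)}\Omega_{(r-i,1)}=0.
\]
Therefore
\[
H(N_{r,2};1,a)=j^{(r-1)(g-1)}\Big(n_{g,r}+\frac jr\sum_{0<i<r/2}i(r-3i)\,n_{g,i}\,n_{g,r-i}\Big).
\]
The correction vanishes for $r=3$, as it must by duality. In genus two and rank five, the total Betti numbers in degrees one and two are $4^4\cdot91$ and $4^4\cdot107$.
\end{ex}

\end{document}
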